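\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cB{\mathcal B}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Var{\operatorname{Var}}

\begin{document}
\title{Determinantal processes in three dimensions:\\ a phase transition for rigidity and excess}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place a free fermion at every even site of $\Z^d$, let the system evolve for time $t$, and record the positions. The result is a periodic determinantal process with an exponentially decaying projection kernel. We show that it has a rigidity transition exactly when $d\ge3$. For small $t$ it is number rigid, although linear statistics cannot detect this, and the associated system of random weighted exponentials is complete and minimal. For large $t$ it is not rigid: the configuration outside a fixed finite set says almost nothing about the inside, and the system has infinite excess. Both phases come from general criteria. The main one is a partial converse to the criterion of Ghosh and Peres. Recurrence of the random walk with conductances $|K(x,y)|^2$ implies rigidity, and we prove that strong enough transience rules it out.
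\end{abstract}

\section{Introduction}

Let $K$ be an orthogonal projection on $\ell^2(\Z^d)$ with range $\cH$, and let $\Pi$ be the determinantal process with kernel $K$. We call $\Pi$ \emph{rigid} if, for every finite $B$, the configuration outside $B$ a.s.\ determines $|\Pi\cap B|$. To $\Pi$ we attach the random system
\[\cE_\Pi=\{K(\cdot,x):x\in\Pi\}\subset\cH .\]
The same definitions make sense in the continuum, where for the sine process $\cE_\Pi$ is a system of exponentials of critical density.

Ghosh \cite{Gh} proved that the sine process is rigid, and that rigidity forces $\cE_\Pi$ to be complete in $\cH$. Completeness is now known for all projection kernels, by Lyons \cite{Ly} on countable sets and by Bufetov, Qiu and Shamov \cite{BQS} in general. Rigidity is far less well understood. Ghosh and Krishnapur \cite{GK} showed that a rigid process must have a projection kernel, and asked about the converse for translation-invariant processes. We study the following form of this problem.

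\begin{question}\label{q1}
Which homogeneous determinantal processes with projection kernels are rigid? In particular, what happens in dimension three?
\end{question}

The \emph{excess} of a complete system is the supremum of the number of elements that can be removed without losing completeness. The system is minimal if its excess is zero. The sine process has excess one \cite{Bu2}; see \cite{BSZ} for the $\mathrm{Sine}_\beta$ processes.

\begin{question}\label{q2}
What is the excess of $\cE_\Pi$?
\end{question}

The standard approach to Question \ref{q1} is to find linear statistics of small variance \cite{Gh,GP}. It succeeds exactly when the random walk with conductances $|K(x,y)|^2$ is recurrent, and for rapidly decaying kernels this usually means $d\le2$. Its limits are described in \cite{BDQ,LR}. But failure of this approach does not decide the question. Peres and Sly \cite{PS} found that a lattice with i.i.d.\ Gaussian displacements in $d\ge3$ is rigid for small variance and is not rigid for large variance.

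We show that determinantal processes have such a transition too. Let $\mathsf H$ be the adjacency operator of $\Z^d$, let $K_0$ be multiplication by the indicator of the even sites, and put
\[K_t=e^{-it\mathsf H}K_0\,e^{it\mathsf H},\qquad t\ge0.\]
The process $\Pi_t$ with kernel $K_t$ is the fermionic counterpart of the model of Peres and Sly, with the Schr\"odinger evolution in place of Brownian motion. Its law is invariant under even translations. With $\omega(k)=2\sum_j\cos k_j$, the system $\cE_{\Pi_t}$ is, up to constant factors, unitarily equivalent to
\[\{e^{ik\cdot x}\cos t\omega(k):x\in\Pi_t\text{ even}\}\cup\{e^{ik\cdot x}\sin t\omega(k):x\in\Pi_t\text{ odd}\}\]
in $L^2([0,\pi]\times[0,2\pi]^{d-1})$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] If $d\le2$, then $\Pi_t$ is rigid for every $t$.
\item[(b)] If $t<(\log2)/(4d)$, then $\Pi_t$ is rigid and $\cE_{\Pi_t}$ is a.s.\ complete and minimal.
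\item[(c)] If $d\ge3$, there are $t_1,c>0$ such that for $t\ge t_1$ the process $\Pi_t$ is not rigid and $\cE_{\Pi_t}$ a.s.\ has infinite excess. Moreover, for every finite $B$, the expected total variation distance between the conditional law of $\Pi_t\cap B$ given $\Pi_t\setminus B$ and the uniform law on subsets of $B$ is at most $|B|\,t^{-c}$.
\end{enumerate}
\end{theorem}

For $d\ge3$ the walk is transient for all $t>0$, so the rigidity in (b) is not visible to linear statistics. It follows from a criterion that does not involve the dimension.

\begin{theorem}\label{rigid}
Let $K$ be a projection on $\ell^2$ of a countable set, with $\sup_x\sum_{y\ne x}|K(x,y)|<\frac12$. Then $\Pi$ is rigid, and $\cE_\Pi$ is a.s.\ minimal.
\end{theorem}

Its short proof is modelled on the method of Aizenman and Molchanov \cite{AM}. Our principal result is the criterion for the other phase.

\begin{theorem}\label{tolerant}
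Let $d\ge3$ and $0<\kappa\le\frac12$. There are $W_0,c>0$, depending only on $d$ and $\kappa$, with the following property. Let $W\ge W_0$ and let $K$ be a projection on $\ell^2(\Z^d)$ such that:
\begin{enumerate}
\item[(i)] $\kappa\le K(x,x)\le1-\kappa$ and $|K(x,y)|\le e^{-|x-y|/W}$ for all $x,y$;
\item[(ii)] any two nearest neighbours are joined by a path which stays within distance $W$ of them and whose steps $(x,y)$, of any length, satisfy $|K(x,y)|\ge1/W$;
\item[(iii)] the random walk with transition probabilities $p(x,y)$ proportional to $|K(x,y)|^21_{y\ne x}$ satisfies $\sum_{n\ge1}p^n(x,y)\le W^{-\kappa}$ for all $x,y$.
\end{enumerate}
Then for each $x$, with probability at least $1-W^{-c}$,
\[\big|\P\big(x\in\Pi\mid\Pi\setminus\{x\}\big)-K(x,x)\big|\le W^{-c}.\]
In particular, $\Pi$ is not rigid.
\end{theorem}

No invariance is assumed. The classical examples of non-rigid projection processes, such as the zeros of the hyperbolic Gaussian analytic function \cite{HS} and the radial ensembles of \cite{GK}, rely on complex analysis and exact formulas. To our knowledge, no exponentially decaying projection kernel in three dimensions was previously known to be non-rigid.

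The proof starts from the fact that revealing one site changes the conductances, in expectation, by the star--mesh transformation at that site. Conditioning is thus a noisy Gaussian elimination of a Laplacian. We control the noise by an idea of Kyng and Sachdeva \cite{KS} from the theory of Laplacian solvers: eliminate in random order, and apply a matrix martingale inequality. In infinite volume that inequality fails on a set of positive density. We stop revealing there, and return to the leftover sites at a much larger scale, where they can be observed safely. The counting of these defects is a multiscale argument in the tradition of \cite{FS}.

A related transition for monitored free fermions has been predicted by field-theoretic methods \cite{PGM}. Theorem \ref{tolerant} is also analogous to the existence of extended states for the Anderson model in $d\ge3$, which is the subject of the recent preprint \cite{OA}. We use no result from these works.

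Two limitations should be stated. We have no monotonicity in $t$, so we do not prove that there is a single critical time. Also, Theorem \ref{tolerant} does not cover the Fourier projection onto a ball in $\R^2$ or $\R^3$, which decays slowly and has no small parameter.

\section{Definitions}\label{defs}

We write $|x|$ for the sup norm and $B(x,r)$ for its balls. The symbol $\|\cdot\|$ denotes the $\ell^2$ or operator norm, and $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm. Functions are identified with diagonal matrices.

For a projection $K$ on $\ell^2(V)$ we work with the \emph{reflection} $U=2K-1$, which is Hermitian and unitary, and with the spins $\sigma_x=2\cdot1_{x\in\Pi}-1$. Thus $\E\sigma_x=U_{xx}$. Put
\[P_{xy}=|U_{xy}|^21_{x\neq y},\qquad P_x(S)=\sum_{y\in S}P_{xy},\qquad m_x=P_x(V)=1-U_{xx}^2 .\]
For real, finitely supported $f$,
\begin{equation}\label{var}
L(f):=\tfrac12\sum_{x,y}P_{xy}(f_x-f_y)^2=\tfrac12\|[f,U]\|_{HS}^2=\Var\sum_xf_x\sigma_x .
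\end{equation}

An \emph{observation} at $z$ is a random report whose law, given $\sigma$ and the past, depends on $\sigma$ only through $\sigma_z$. The likelihood of the report is proportional to $1+a_z\sigma_z$ for some $a_z\in[-1,1]$. If $|a_z|=1$, the site is \emph{revealed}. After observations at finitely many distinct sites (with $a=0$ elsewhere), the conditional law is determinantal, with reflection
\begin{equation}\label{post}
U^a=a+q\,(U-UTU)\,q,\qquad T=(1+aU)^{-1}a,\quad q=(1-a^2)^{1/2}.
\end{equation}
Indeed, let $|a|<1$ and $g=(1+a)/(1-a)$. Weighting the law by $\prod_{x\in\Pi}g_x$ replaces $\cH$ by $g^{1/2}\cH$ \cite{Bu1}. The operator (\ref{post}) equals $q^{-1}(U+a)(1+aU)^{-1}q$, which is $1$ on $g^{1/2}\cH$ and $-1$ on $g^{-1/2}\cH^\perp$. The general case follows by continuity, because $\det(1+aU)=\E\prod(1+a_x\sigma_x)$ is positive for reports that can occur. A revealed site decouples, and we delete it from $V$.

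The matrix $T$ is Hermitian and supported on the observed sites. Put $\psi_x=(1+aU)^{-1}e_x=e_x-TUe_x$. If a new site $z$ is observed, the rank-one inversion formula gives, for unobserved $x,y\ne z$,
\begin{equation}\label{update}
T\mapsto T+\xi\psi_z\psi_z^*,\qquad \psi_x\mapsto\psi_x-\xi U^a_{zx}\psi_z,\qquad U^a_{xy}\mapsto U^a_{xy}-\xi U^a_{xz}U^a_{zy},
\end{equation}
where $\xi=a_z/(1+a_zU^a_{zz})$. Let $m_z$ be computed from $U^a$. The conditional mean of $\sigma_z$ changes by $\xi m_z$. Hence, given the past and provided $m_z>0$,
\begin{equation}\label{xi}
\E\xi=0,\qquad \E\xi^2\le1/m_z .
\end{equation}
If the observation consists of reading $\sigma_z$, then $\E\xi^2=1/m_z$ and $|\xi|\le2/m_z$. In that case also $\E|\xi|\le1$, even if $m_z=0$.

\section{Rigidity and minimality for nearly diagonal kernels}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $M_{xy}=|U_{xy}|1_{x\ne y}$ and $g=\sum_{n\ge1}M^n$. By assumption $\sum_yg_{yx}<\infty$. Write $U^\Lambda,\psi^\Lambda$ for the objects obtained by revealing a finite set $\Lambda$. Let $x\notin\Lambda$ and $z\in\Lambda$. Revealing $z$ last, we get $\psi^\Lambda_x(z)=-\xi U^{\Lambda\setminus z}_{zx}$ from (\ref{update}). Thus
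\[\E|\psi_x^\Lambda(z)|\le\E|U_{zx}^{\Lambda\setminus z}| .\]
For $y\notin\Lambda\cup\{x\}$ we have $U^\Lambda_{yx}=U_{yx}+\sum_{z\in\Lambda}U_{yz}\psi_x^\Lambda(z)$. Induction on $|\Lambda|$ now gives
\begin{equation}\label{loc}
\E|U^\Lambda_{yx}|\le g_{yx},\qquad \E\|\psi_x^\Lambda\|\le1+\sum_zg_{zx}.
\end{equation}
Let $B$ be finite and let $\Lambda$ increase to its complement. By (\ref{var}) and $|U^\Lambda_{yx}|\le1$,
\[\E\Var\Big(\sum_{x\in B}\sigma_x\Bigm|\sigma_\Lambda\Big)\le\sum_{x\in B}\ \sum_{y\notin B\cup\Lambda}g_{yx}\to0 .\]
This proves rigidity.

Next take $B=\{x\}$ and $f^\Lambda=K\psi_x^\Lambda\in\cH$. On $\Lambda$ we have $U\psi_x^\Lambda=-\sigma\psi_x^\Lambda$, so $f^\Lambda$ vanishes on $\Pi\cap\Lambda$. Also $f^\Lambda(x)=\P(x\in\Pi\mid\sigma_\Lambda)\to1_{x\in\Pi}$. By (\ref{loc}) and Fatou's lemma, a.s.\ a subsequence of $f^\Lambda$ is bounded. If $x\in\Pi$, any weak limit point is orthogonal to $K(\cdot,y)$ for all $y\in\Pi\setminus\{x\}$, but not to $K(\cdot,x)$. So $\cE_\Pi$ is minimal.
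\end{proof}

\section{Tolerance for spread-out kernels}

In this section we reduce Theorem \ref{tolerant} to a statement about passing from one scale to the next. Here and in Section \ref{stagesec}, $d\ge3$.

A non-negative matrix $M$ with row sums at most $1$ has \emph{range} $\rho$ if $\sum_yM_{xy}e^{|x-y|/\rho}\le e$ for all $x$. By Jensen's inequality,
\begin{equation}\label{jensen}
\text{if these sums are at most $e^h$ with $h\ge1$, then $M$ has range $h\rho$.}
\end{equation}
A reflection has range $\rho$ if $(|U_{xy}|^2)$ does. Then $|U_{xy}|\le2e^{-|x-y|/2\rho}$.

A \emph{state} is a pair $(U,A)$, where $U$ is a reflection on a cofinite set $V\subset\Z^d$ and $A\subset V$ is a finite set of \emph{active} sites. The sites of $F=V\setminus A$ are \emph{frozen}. Functions on $A$ are extended by zero. Let $L_A$ be the matrix of the form $L$ on $\R^A$. Then $G=\int_0^\infty e^{-uL_A}du$ is the Green function of the walk with jump rates $P_{xy}$, killed on $F$.

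\begin{definition}
A state is \emph{$W$-regular} if the following hold.
\begin{enumerate}
\item[(R1)] $U$ has range $W$.
\item[(R2)] $G_{xy}\le1_{x=y}/m_x+W^{-\kappa}$ for $x,y\in A$.
\item[(R3)] Let $x\in A$ and $w\in\Z^d$. Consider paths that use only edges with $P_{yy'}\ge1/W$ and stay within distance $W$ of the segment $[x,w]$. Some such path joins $x$ to $F$ or to $B(w,W)$. If $w\in A$, some such path joins $x$ to $w$, or joins one of $x,w$ to $F$.
\end{enumerate}
\end{definition}

For an integer $b$, the \emph{$b$-cubes} are the cubes of the standard tiling of $\Z^d$ with side $b$. We write $3Q,5Q,\dots$ for the concentric enlargements of $Q$.

\begin{proposition}\label{stage}
There are integers $\alpha,\gamma\ge2$ and a number $\kappa_0>0$, depending only on $d$, such that the following holds for $\kappa\le\kappa_0$, $k\ge1$ and all integers $W\ge W_0(d,\kappa,k)$. Put $W'=W^\alpha$ and $b=(W')^\gamma$.

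Let $(U,A)$ be $W$-regular, with $m_x\ge\kappa$ on $A$. Suppose that finitely many frozen sites are designated as \emph{defects}, and call the set of defects in a $W^\gamma$-cube, if non-empty, a \emph{group}. Then there is an adaptive finite sequence of observations, at active sites and defects, which leads to a state $(U',A')$ with $A'\subset A$ and has the following properties. The new defects are, by definition, the unrevealed old defects and the unrevealed sites of $A\setminus A'$.
\begin{enumerate}
\item[(1)] Almost surely $(U',A')$ is $W'$-regular, distinct points of $A'$ are at distance at least $W$, and $|U'_{xx}-U_{xx}|\le W^{-\kappa/20}$ on $A'$.
\item[(2)] If $0\in A$ and $B(0,b)$ contains no old defect, then $0\in A'$.
\item[(3)] Call a $b$-cube $Q$ \emph{crowded} if at least $k$ groups meet $5Q$. For any $\mu$ uncrowded $b$-cubes with disjoint $9Q$, the probability that each contains a new defect is at most $b^{-k\mu}$.
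\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tolerant}]
We may take $x=0$. Fix a finite set $\Lambda\not\ni0$, and start with $A=\Lambda\cup\{0\}$ and no defects. After replacing $\kappa$ by $\min(\kappa/3,\kappa_0)$, this state is $W_1$-regular with $W_1=\lceil W^2\rceil$, and $m_x\ge2\kappa$. Indeed, (R1) follows from (i) and (\ref{jensen}). Condition (R2) follows from (iii), since $G_{xy}\le\sum_{n\ge0}p^n(x,y)/m_y$. For (R3), apply (ii) to each step of a lattice path along the segment.

Apply Proposition \ref{stage} repeatedly, with $k=2\cdot9^d(2d\alpha+1)$. Stage $j$ passes from $W_j$ to $W_{j+1}=W_j^\alpha$ and uses $b_j=W_{j+1}^\gamma$. The changes of the diagonal have a small sum, so $m_x\ge\kappa$ persists on the active sites.

Call a $b_j$-cube \emph{bad} if it contains a defect after stage $j$. We claim that
\begin{equation}\label{bad}
\P(\text{$\mu$ given distinct $b_j$-cubes are all bad})\le b_{j+1}^{-2d\mu}.
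\end{equation}
At least $\mu/9^d$ of the cubes have disjoint $9Q$. The groups of stage $j$ correspond to the bad $b_{j-1}$-cubes, and there are none if $j=1$. By induction, $\mu'$ specified cubes of this subfamily are all crowded with probability at most $(Cb_j^d\,b_j^{-2d})^{k\mu'}\le b_j^{-k\mu'}$. By (3), they are all uncrowded and bad with probability at most $b_j^{-k\mu'}$. One of these alternatives holds for half of the subfamily. So the left side of (\ref{bad}) is at most $2^{\mu+1}b_j^{-(2d\alpha+1)\mu}$, which proves the claim.

By (\ref{bad}), with probability at least $1-\sum_jCb_{j+1}^{-d}\ge1-1/W$, the ball $B(0,b_{j+1})$ contains no defect after stage $j$, for every $j$. On this event the origin stays active, by (2). For large $j$ it is the only active site, by (1), and no defect is left. Then all of $\Lambda$ has been revealed and no other site has been observed. The current diagonal entry at $0$ is therefore $\E(\sigma_0\mid\sigma_\Lambda)$. By (1) it differs from $\E\sigma_0$ by at most $\sum_jW_j^{-\kappa/20}$. These bounds do not depend on $\Lambda$. Let $\Lambda\uparrow\Z^d\setminus\{0\}$ and use martingale convergence.
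\end{proof}

\section{From one scale to the next}\label{stagesec}

This section proves Proposition \ref{stage}. The letters $C,c$ denote positive constants depending on $d,\kappa,k$. In an expression such as $W^C$, the exponent depends only on $d$.

\subsection{Two preparatory results}

\begin{proposition}\label{heat}
There is an integer $C_0=C_0(d)$ such that (R1) and (R3) imply
\[(e^{-uL_A})_{xy}\le W^{C_0}u^{-3/2},\qquad G_{xy}\le W^{C_0}|x-y|^{-1/5}\quad(x\ne y).\]
\end{proposition}

\begin{proof}
Let $\Omega\subset A$. By the Loomis--Whitney inequality, its projection along some axis has at least $|\Omega|^{1-1/d}$ points. Choose $W^{-C}|\Omega|^{1-1/d}$ points of $\Omega$ whose projections are more than $2W$ apart. Apply (R3) to each of them, with $w$ far away along that axis. We obtain disjoint paths leaving $\Omega$, so
\[\sum_{x\in\Omega}P_x(V\setminus\Omega)\ge W^{-C}|\Omega|^{1-1/d}.\]
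Since $m_x\le1$, this gives the Sobolev inequality $\|f\|_{2d/(d-2)}^2\le W^CL(f)$, and hence $(e^{-uL_A})_{xy}\le W^Cu^{-d/2}$ for all $x,y$; see \cite{Va}. The first bound follows. By (R1) the mean displacement in time $u$ is at most $Wu$, so also $(e^{-uL_A})_{xy}\le Wu/|x-y|$. Split the integral defining $G$ at $u=|x-y|^{2/5}$.
\end{proof}

The second result is a Combes--Thomas estimate.

\begin{proposition}\label{CT}
Let $U$ have range $\rho\ge2$. If a finite set $\Lambda$ is revealed and $\|T\|\le D$ with $D\ge1$, then $|T_{xy}|\le2D\exp(-c|x-y|/(D\rho\log\rho))$.
\end{proposition}

\begin{proof}
Here $T=(\sigma_\Lambda+U_{\Lambda\Lambda})^{-1}$. The analytic function $U(\zeta)=e^{\zeta x_j}Ue^{-\zeta x_j}$ has norm $1$ on the imaginary axis, and norm at most $C\rho^d$ for $|\Re\zeta|\le1/(4\rho)$. By the three lines theorem its norm is at most $2$ for $|\Re\zeta|\le c/(\rho\log\rho)$. By Cauchy's estimate, $\|U(\zeta)-U\|\le1/(2D)$ for $|\zeta|\le c/(D\rho\log\rho)$. For such $\zeta$ the Neumann series gives $\|e^{\zeta x_j}Te^{-\zeta x_j}\|\le2D$.
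\end{proof}

\subsection{Parameters and inductive hypotheses}

Let $C_1=C_1(d)$ be a large integer, which is fixed in Section \ref{end}. Put
\[\gamma=100d+8C_0,\qquad\beta=8000d\gamma,\qquad\alpha=60dC_1\beta,\qquad\kappa_0=1/(3000dC_1),\]
and
\[\ell=(\log b)^2,\quad N=\ell^3,\quad\theta=N^{-d-4},\quad\eps=W^{-\kappa/10},\quad n=\Big\lceil\frac{\beta\log W}{\log N}\Big\rceil .\]
Thus $\ell,N,1/\theta,n$ are bounded by powers of $\log W$, and $n\to\infty$ as $W\to\infty$. The procedure has steps $i=0,\dots,n-1$. Put
\[\rho_i=WN^{(2d+12)i},\qquad \eta_i^2=\min\big(W^{-\kappa},\,W^{C_0}N^{-i/5}\big).\]
Note that $\eta_{i+1}\ge N^{-1/10}\eta_i$, and that $\eta_i\le W^{-\beta/40}$ for $i\ge n/2$. All ranges below are at most $\rho_n$, and $2\rho_n\le W'\le b^{1/(100d)}$. Sums of matrix entries over distances at least $b$ will therefore be at most $e^{-\sqrt b}$. We call such terms \emph{negligible}. The letter $Q$ always denotes a $b$-cube.

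A superscript $\circ$ refers to the initial state, and symbols without it refer to the current state. We also carry a non-negative matrix $E$, indexed by $A^\circ\times A$, with row sums at most $1$ and $Ef=f$ on $A$. Put
\[\cN(f)=L(f)+b^{-1}\|Ef\|^2,\qquad f\in\R^A .\]
After $i$ steps the following will hold almost surely.
\begin{enumerate}
\item[(I1)] $U$ and $E$ have range $\rho_i$.
\item[(I2)] Distinct points of $A$ are at distance at least $N^i$. For $x\in A$ we have $\max_{y\in A}P_{xy}\le\eta_i$ and $\sum_{y\in A}P_{xy}^2\le N^2\eta_i^2$.
\item[(I3)] $|U_{xx}-U^\circ_{xx}|\le i\eps$ on $A$.
\item[(I4)] $L^\circ(Ef)\le(1+\eps)^i\cN(f)$ for $f\in\R^A$.
\end{enumerate}
For $i=0$ take $E=1$, and use $P_{xy}\le G_{xy}\le\eta_0^2$ for $x\neq y$. By (I1) we have $\|E\|^2\le C\rho_i^d\le\sqrt b$, and by (I3) we have $m_x\ge\kappa/2$ on $A$.

The next proposition is where transience enters.

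\begin{proposition}\label{expand}
Let $\eta=\eta_i$. For $f,w\in\R^A$ with $w\ge0$,
\begin{align}
\langle f,Pf\rangle&\le N^{-3}\|f\|^2+\eta^2\|f\|_1^2,\label{sse}\\
\sum_xw_xf_x^2&\le C(\|w\|_\infty+\eta^2\|w\|_1)\,\cN(f).\label{lev}
\end{align}
This needs only the separation in (I2), together with (I1), (I3), (I4) for some index at most $n$.
\end{proposition}

\begin{proof}
By (R2) and Proposition \ref{heat}, $G^\circ_{xy}\le\eta^2$ for distinct $x,y\in A$. Hence $\|w^{1/2}G^\circ w^{1/2}\|\le C\|w\|_\infty+\eta^2\|w\|_1$, and (\ref{lev}) follows from (I4). Next, with $g=m^\circ f$,
\[L^\circ(Ef)\ge2\langle g,f\rangle-\langle g,G^\circ g\rangle\ge\sum_xm_x^\circ f_x^2-W^{-\kappa}\|f\|^2-\eta^2\|f\|_1^2 .\]
On the other hand $L(f)=\sum m_xf_x^2-\langle f,Pf\rangle$. So (I3) and (I4) bound the left side by $\sum m_x^\circ f_x^2-\langle f,Pf\rangle+Cn\eps\|f\|^2$. This gives (\ref{sse}).
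\end{proof}

To localize quadratic forms, fix $C/b$-Lipschitz functions $\chi_Q$, supported in $3Q$, with $\sum_Q\chi_Q^2=1$. For a form $M$ on $\R^A$,
\[\sum_QM(\chi_Qf)-M(f)=-\tfrac12\sum_{x,y}M_{xy}f_xf_y\sum_Q(\chi_Q(x)-\chi_Q(y))^2 .\]
If $|M_{xy}|\le C\rho_n^de^{-|x-y|/2\rho_n}$, as will be the case for all our forms, it follows that
\begin{equation}\label{ims}
\Big|\sum_QM(\chi_Qf)-M(f)\Big|\le b^{-3/2}\|f\|^2\le b^{-1/2}\cN(f).
\end{equation}
In particular $\sum_Q\cN(\chi_Qf)\le2\cN(f)$.

Finally we schedule the old defects. A group is \emph{isolated} if fewer than $k$ other groups lie within distance $b$ of it. Colour the isolated groups with $k$ colours so that groups of one colour are more than $b$ apart. The steps $i\ge n/2$ cycle through the colours, and $\cB$ denotes the set of unrevealed sites in the groups of the current colour. For $i<n/2$ put $\cB=\emptyset$. A group has at most $\nu=W^{d\gamma}$ sites, and $\nu\le\eta_i^{-1/200}$ for $i\ge n/2$.

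We now assume (I1)--(I4) and describe step $i$, writing $\eta=\eta_i$. It has three parts: we choose the next active set $A^+$, reveal the other active sites, and try to reveal $\cB$.

\subsection{Choosing the next active set}

Let $Y=\{x\in A:P_x(\cB)>\eta^{4/5}\}$. A ball of radius $2b$ contains at most $C\nu$ points of $\cB$, so a ball of radius $b$ contains at most $C\nu\eta^{-4/5}$ points of $Y$. By (I2), $P_x(Y)\le\theta/2$ for all $x\in A$.

\begin{proposition}\label{select}
There is a set $A^+\subset A\setminus Y$, containing $0$ if $0\in A\setminus Y$, with these properties. Distinct $x,y\in A^+$ satisfy $|x-y|\ge N^{i+1}$ and $P_{xy}\le\eta/N$. For all $x\in A$,
\[\sum_{y\in A^+}P_{xy}^2\le N\eta^2,\qquad P_x(A^+\cup F)\ge\theta .\]
\end{proposition}

\begin{proof}
Say that distinct $x,y\in A$ conflict if $|x-y|<N^{i+1}$ or $P_{xy}>\eta/N$. By (I2), a site conflicts with at most $(3N)^d+N^4\le N^{d+2}$ others. Mark the sites independently with probability $p=N^{-d-3}$. Let $A^*$ consist of the marked sites that conflict with no marked site. Each site belongs to $A^*$ with probability at least $p/2$.

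Fix $x\in A$. The variable $P_x((A^*\cup F)\cap B(x,b))$ has mean at least $\kappa p/5$. Changing one mark changes it by at most $2N^{d+2}\eta$, and these changes sum over all marks to at most $2N^{d+2}$. By McDiarmid's inequality it is less than $2\theta=2p/N$ with probability at most $e^{-N}$. The sum of $P_{xy}^2/\eta^2$ over marked $y\in B(x,b)$ has independent terms in $[0,1]$ and mean at most $1$. So it exceeds $N/2$ with probability at most $e^{2-N/2}$.

Both events depend only on the marks in $B(x,2b)$. By the Lov\'asz local lemma, some marking avoids them for all $x$. If $0\in A$, add it to $A^*$ and remove the sites that conflict with it. Then remove $Y$. This lowers the first quantity by at most $N^{d+2}\eta+\theta/2\le\theta$, and raises the second by at most $1$.
\end{proof}

\subsection{Revealing the other active sites}

Give each $z\in A\setminus A^+$ an independent exponential clock of rate $1$, and reveal $z$ when it rings. We run the clocks for time $0\le\tau\le\ell$, subject to the following stopping rule.

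To each cube $Q$ we attach a list of at most $b^{3d}$ martingales, specified in the proof of Proposition \ref{boot}. Each has the form $M_\tau=\sum\Delta_z$, summed over the sites $z\in5Q$ revealed by time $\tau$. The $\Delta_z$ are Hermitian matrices of order at most $(3b)^d$. They are centred given the past and $z$, and $\|\Delta_z\|\le J$ for a number $J$ fixed at the start of the step. Complex scalars are split into real and imaginary parts. Put $\langle M\rangle_\tau=\int_0^\tau\sum_z\E\Delta_z^2$, with conditional expectations and the sum over running clocks in $5Q$.

As in the matrix Freedman inequality \cite{Tr}, for $|\lambda|\le1/J$ the normalized trace of $e^X$, where $X=\lambda M-\lambda^2\langle M\rangle$, is a supermartingale. Indeed, by the Golden--Thompson inequality,
\[\E\tr e^{X+\lambda\Delta_z}-\tr e^X\le\tr\big(e^X\,\E(e^{\lambda\Delta_z}-1)\big)\le\lambda^2\tr\big(e^X\,\E\Delta_z^2\big).\]
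Let $Z_Q$ be the average of these supermartingales over the list and over $\lambda=\pm2^{-j}/J$, $0\le j\le\ell$. When $Z_Q$ reaches $e^\ell$, an \emph{alarm} sounds at $Q$ and all clocks in $5Q$ are stopped. After that $Z_Q$ is constant.

This rule has two consequences. First, cubes with disjoint $5Q$ have no common jumps, so the product of their $Z_Q$ is a supermartingale. Hence, given the earlier steps,
\begin{equation}\label{alarm}
\P(\text{alarms sound at $\mu$ given cubes with disjoint }5Q)\le e^{-\ell\mu}.
\end{equation}
Second, every $X$ above satisfies $X\le2\ell$ at all times, including the time of an alarm. Optimizing over $\lambda$, we get for every listed martingale, \emph{whether or not alarms sound},
\begin{equation}\label{freedman}
\|M_\tau\|\le C\big(\sqrt{\ell\,\|\langle M\rangle_\tau\|}+\ell J\big).
\end{equation}

Let $A_\tau$ be the unrevealed part of $A$, and put $S=A^+\cup F$. Let $U(\tau)$, $P(\tau)$, $L_\tau$ be the current reflection, conductances and form. We compute $T$ and $\psi_x$ relative to $U(0)$. In this subsection $E$ and $\cN$ keep their values at $\tau=0$. For a revealed site $z$ put $\bar f_z=\sum_yP_{zy}f_y/m_z$, where $P_{zy}$ and $m_z$ are taken just before $z$ is revealed. Define
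\[\tilde L_\tau(f)=L_\tau(f)+\sum_{z\in A\setminus A_\tau}m_z(f_z-\bar f_z)^2,\qquad f\in\R^A .\]

\begin{proposition}\label{boot}
The following hold for all $\tau\le\ell$.
\begin{enumerate}
\item[(B1)] For $x\in A_\tau$: $\max_{y\in A_\tau}P_{xy}\le3\eta$, $\sum_{y\in A_\tau}P_{xy}^2\le6N^2\eta^2$, and $|U_{xx}(\tau)-U_{xx}(0)|\le\eps/2$.
\item[(B2)] $\|T\|\le N/\theta$, and $\|\psi_x\|^2\le2P_x(S)/\theta$ for $x\in A_\tau\setminus A^+$.
\item[(B3)] $|\tilde L_\tau(f)-L_0(f)|\le\eps\,\cN(f)/4$ for $f\in\R^A$.
\end{enumerate}
Moreover, at time $\ell$ every $x\in A^+$ satisfies
\begin{equation}\label{gain}
\max_{y\in A^+}P_{xy}\le3\eta/N,\qquad\sum_{y\in A^+}P_{xy}^2\le6N\eta^2,\qquad P_x(\cB)\le3\eta^{4/5}.
\end{equation}
\end{proposition}

\begin{proof}
The conditions hold at time $0$ and can change only when a site is revealed. We stop all martingales at the first failure, which justifies the jump bounds below. We must show that (B1)--(B3) hold at $\tau$ if they hold at all earlier times.

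\emph{Consequences of (B1)--(B3).} While they hold, $|\xi|\le C$. By Proposition \ref{CT}, the entries $T_{xy}$, $\psi_x(y)$ and $U_{xy}(\tau)$ are at most $b\exp(-\theta|x-y|/(N^2\rho_i))$. By (\ref{jensen}), $U(\tau)$ has range $\hat\rho=N^3\rho_i/\theta$.

Consider the walk that jumps from a revealed site $z$ to $y$ with the probability $P_{zy}/m_z$ used in $\bar f_z$, and stops at the first unrevealed site. Let $E_\tau$, indexed by $A\times A_\tau$, give the law of its endpoint. Since $\|\psi_z\|\ge1$, (B2) shows that each jump lands in $S$, and so ends the walk, with probability at least $\theta/2$. For $\lambda=c\theta/\hat\rho$, Jensen's inequality gives $\E e^{\lambda|\text{jump}|}\le1+\theta/4$. Summing a geometric series, the total displacement has exponential moment at most $8/\theta$. Hence $EE_\tau$ has range $N\hat\rho/\theta=\rho_{i+1}$.

By construction $\tilde L_\tau(E_\tau f)=L_\tau(f)$ for $f\in\R^{A_\tau}$. So (B3) and (I4) give
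\begin{equation}\label{newI4}
L_\tau(f)+b^{-1}\|EE_\tau f\|^2\ge(1-\eps/4)\,\cN(E_\tau f)\ge\frac{1-\eps/4}{(1+\eps)^i}\,L^\circ(EE_\tau f).
\end{equation}
Thus Proposition \ref{expand} also applies to the state $(U(\tau),A_\tau)$.

Each of the four martingales below is a sum over revealed sites $z$, and has its indices in $3Q$. By the decay just proved, the terms with $z\notin5Q$ have a negligible sum. We put the sum of the other terms on the list of $Q$, so that (\ref{freedman}) applies.

\emph{Proof of (B1) and (\ref{gain}).} Let $x\in A\cap Q$ and $y\in V\cap3Q$. Until $x$ or $y$ is revealed, $U_{xy}$ has the centred jumps $-\xi U_{xz}U_{zy}$. For $y\in A$ these are at most $C\eta$, and we get
\begin{equation}\label{entry}
|U_{xy}(\tau)-U_{xy}(0)|^2\le C\ell\int_0^\tau\sum_{z\in A_u}P_{xz}(u)P_{zy}(u)\,du+C\ell^2\eta^2\le C\ell^2N^2\eta^2 .
\end{equation}
For $y\in F$ the jumps are at most $C\sqrt\eta$ and the integrand is at most $3\eta$, so the left side is at most $C\ell^2\eta$. For $y\notin3Q$ it is negligible. This gives the bounds on single entries in (B1) and (\ref{gain}). For $x\in A^+$, which is not in $Y$, it also gives $P_x(\cB)\le2\eta^{4/5}+C\nu\ell^2\eta\le3\eta^{4/5}$ when $\cB\neq\emptyset$.

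Let $\Omega$ be $A_\tau$ or $A^+$. Let $p$ and $p^0$ be the restrictions to $\Omega$ of the row $P_{x\cdot}$ at times $\tau$ and $0$. Let $p_u$ be its restriction to $A_u$ at time $u<\tau$. These vectors are non-negative and have $\ell^1$ norm at most $1$. By (\ref{sse}), applied to $p+p_u$,
\[\langle p,P(u)p_u\rangle\le2N^{-3}\|p\|^2+5\eta^2 .\]
Multiply $P_{xy}(\tau)\le2P_{xy}(0)+2|U_{xy}(\tau)-U_{xy}(0)|^2$ by $p(y)$, sum over $y$, and use the first inequality in (\ref{entry}). This yields
\[\|p\|^2\le2\|p\|\|p^0\|+C\ell^2N^{-3}\|p\|^2+C\ell^2\eta^2 .\]
Hence $\|p\|^2\le5\|p^0\|^2+N\eta^2$, which gives both bounds on sums of squares.

\emph{Proof of (B2).} Let $\Lambda$ be the revealed set, and let $\Psi$ have columns $\psi_x$, $x\in V\setminus\Lambda$. Since $U(0)^2=1$ and $U(0)_{\Lambda\Lambda}=T^{-1}-\sigma$,
\[(TU(0)_{\Lambda,V\setminus\Lambda})(TU(0)_{\Lambda,V\setminus\Lambda})^*=T(1-U(0)_{\Lambda\Lambda}^2)T=\sigma T+T\sigma-1 .\]
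So $\|\Psi\|^2\le1+2\|T\|\le3N/\theta$ before time $\tau$.

The compression of $T$ to $3Q$ has jumps $\xi1_{3Q}\psi_z\psi_z^*1_{3Q}$, of norm at most $C/\theta$. Their expected squares sum to a matrix of norm at most $C\|\Psi\|^2/\theta$. By (\ref{freedman}) the compression has norm at most $C\ell\sqrt N/\theta$. Up to a negligible operator, $T=\sum_Q1_QT1_{3Q}$. Hence $\|T\|\le C\ell\sqrt N/\theta\le N/\theta$.

Put $\Xi=(2/\theta)U1_SU-\Psi^*\Psi$, with the current $U$. Before time $\tau$ its norm is at most $CN/\theta$. We need $\Xi_{xx}\ge0$ for $x\in(A_\tau\setminus A^+)\cap Q$. Initially $\Xi_{xx}\ge1$, by Proposition \ref{select}. By (\ref{update}), revealing $z$ changes $\Xi_{xx}$ by
\[-2\xi\Re(U_{zx}\Xi_{xz})+\xi^2P_{xz}\Xi_{zz}.\]
The second term is non-negative. The first is centred and at most $C\sqrt\eta\,\|\Xi\|$, and its squares sum over $z$ to at most $C\eta\|\Xi\|^2$. Therefore $\Xi_{xx}\ge1-C\ell\sqrt\eta\,N/\theta>0$.

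\emph{Proof of (B3).} Let $z$ be about to be revealed, and put $u_x=U_{xz}1_{x\ne z}$. The edges at $z$ contribute $\|(f-\bar f_z)u\|^2+m_z(f_z-\bar f_z)^2$ to $L_\tau(f)$. On the other sites $U$ becomes $U-\xi uu^*$. So the jump of $\tilde L$, as a symmetric bilinear form, is
\begin{align*}
\Delta_z(f,h)={}&-\xi\Re\sum_{x,y}\overline{U_{xy}}\,u_x\overline{u_y}\,(f_x-f_y)(h_x-h_y)\\
&+(\xi^2m_z-1)\sum_x|u_x|^2(f_x-\bar f_z)h_x .
\end{align*}
It is centred, because $\E\xi=0$ and $\E\xi^2=1/m_z$. The first sum equals $2\Re\langle hu,[f,U]u\rangle$. Hence
\[|\Delta_z(f,h)|\le C\|hu\|\,c_z(f),\qquad c_z(f)=\|[f,U]u\|+\|(f-f_z)u\| .\]
The vectors $u$ are columns of the off-diagonal part of $U$, which has norm at most $2$. By (\ref{var}) and (B3), $\sum_zc_z(f)^2\le CL_\tau(f)\le C\cN(f)$. By (\ref{lev}) for the state at $\tau=0$, together with (B1), $\|hu\|^2\le C\eta\,\cN(h)$.

Regard the $\Delta_z$ as symmetric operators on $\R^{A\cap3Q}$ with the inner product $\cN$. We have shown that $\|\Delta_z\|\le C\sqrt\eta$ and $\|\sum_z\E\Delta_z^2\|\le C\eta$. By (\ref{freedman}),
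\[|\tilde L_\tau(f)-L_0(f)|\le C\ell\sqrt\eta\;\cN(f)\]
for $f$ supported in $3Q$. By (\ref{ims}) the same holds for all $f$, with a larger $C$. Since $\sqrt\eta\le W^{-\kappa/4}$, this proves (B3).
\end{proof}

At time $\ell$ the unrevealed sites of $A\setminus A^+$ are frozen and become new defects. The active set becomes $A^+$, and $E$ becomes the restriction of $EE_\ell$ to the columns in $A^+$. If $\cB=\emptyset$, then (I1)--(I4) hold for $i+1$, by (\ref{gain}), (B1) and (\ref{newI4}).

\subsection{Revealing old defects}

Suppose that $\cB\ne\emptyset$, and put $\Theta=\eta^{-1/100}$. We have no lower bound on $m_z$ at a defect, so reading $\sigma_z$ could produce a very large $\xi$. We observe $z$ as follows instead. If $|U_{zz}|\le1-1/\Theta$, we read $\sigma_z$. Otherwise, if $\sigma_z=\operatorname{sign}U_{zz}$, this is reported with probability $1-1/\Theta$, and in all other cases the report is blank. A blank has probability at most $2/\Theta$, and corresponds to $|a_z|=(\Theta-1)/(\Theta+1)$. In every case $|\xi|\le\Theta$.

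An \emph{attempt} on a group observes its unrevealed sites in turn, with $T$ and $\psi$ computed relative to the reflection at the start of the attempt. It is abandoned after a blank, or when the sum of $\|\psi_x\|^2$ over the sites still to be observed exceeds $\Theta$. By (\ref{update}) and (\ref{xi}), this sum is a supermartingale, and it starts from at most $\nu$. So, given the past,
\begin{equation}\label{attempt}
\P(\text{the attempt does not reveal the whole group})\le3\nu/\Theta\le3\eta^{1/200}.
\end{equation}
In any case the attempt ends with $\|T\|\le\nu\Theta^2\le\Theta^3$.

We make one attempt on each group in $\cB$, one after another. Let $U$ be the reflection before these attempts, let $a$ collect all their reports, and let $T=(1+aU)^{-1}a$. We claim that
\begin{equation}\label{Tstar}
\|T\|\le\|T\|_*\le\Theta^4,\qquad\text{where }\|M\|_*=\sup_x\sum_y|M_{xy}|e^{|x-y|/4\hat\rho}.
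\end{equation}
The norm $\|\cdot\|_*$ is submultiplicative. Write $U_{\cB\cB}=U^\flat+U^\sharp$, where $U^\flat$ consists of the diagonal blocks of the groups. Then $\|U^\sharp\|_*$ is negligible. Suppose that, for the groups treated so far, the blocks of $T^\flat=(1+aU^\flat)^{-1}a$ have norm at most $2\Theta^3$. Groups have diameter at most $\hat\rho$, so $\|T^\flat\|_*\le4\nu\Theta^3$. Hence $T=(1+T^\flat U^\sharp)^{-1}T^\flat$ satisfies (\ref{Tstar}) so far. By (\ref{post}), the current block of the next group then differs negligibly from its block in $U$. The same resolvent identity turns the bound $\Theta^3$ for its attempt into the bound $2\Theta^3$ for its block of $T^\flat$. The claim follows by induction.

We now check (I1)--(I4) for $U^a$. By (\ref{post}), (\ref{Tstar}) and (\ref{jensen}), $U^a$ has range $N\hat\rho\le\rho_{i+1}$. Put $w_x=P_x(\cB)\le3\eta^{4/5}$ for $x\in A^+$, and $\delta=U^a-U$. For $x,y\in A^+$,
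\[|\delta_{xy}|\le\Theta^4\sqrt{w_xw_y}\le\eta^{3/4},\qquad\sum_{y\in A^+}|\delta_{xy}|^4\le\eta^{3/2}\Theta^8w_x\le\eta^2 .\]
With (\ref{gain}) and (B1), this gives (I2) and (I3) for $i+1$.

For $f\in\R^{A^+}$ we have $f\delta=fU1_{\cB}(q-1-TUq)$. Hence $\|[f,\delta]\|_{HS}^2\le C\Theta^8\sum w_xf_x^2$. The sum of $w$ over any $3Q$ is at most $C\nu$. So (\ref{lev}) and (\ref{ims}), for the state just before the attempts, give
\[\sum_xw_xf_x^2=\sum_Q\sum_xw_x(\chi_Qf)_x^2\le C\eta^{4/5}\cN(f).\]
By (\ref{var}), the attempts change $\cN(f)$ by a factor $1+O(\eta^{1/3})$. With (\ref{newI4}) this gives (I4) for $i+1$, and completes the step.

\subsection{Regularity at the new scale}\label{end}

\begin{proof}[Proof of Proposition \ref{stage}]
Let $(U,A)$ be the state after $n$ steps. Property (2) holds because the origin is never in $Y$ under its hypothesis.

For (3), note that every group meeting an uncrowded cube $Q$ is isolated. So if $Q$ contains a new defect, one of three things has happened: a clock in $Q$ exceeded $\ell$ in some step, an alarm sounded at a cube in $5Q$, or a group meeting $Q$ survived at least $n/(3k)$ attempts. By independence of the clocks, (\ref{alarm}) and (\ref{attempt}), the probability that $\mu'$ given cubes with disjoint $9Q$ share a given cause is at most the $\mu'$-th power of
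\[nb^de^{-\ell},\qquad 5^dne^{-\ell},\qquad b^d\big(3W^{-\beta/8000}\big)^{n/(3k)},\]
respectively. For large $W$ each of these is less than $b^{-4k}$. A third of the cubes share a cause, and (3) follows.

In (1), the separation, the bound on the diagonal and (R1) follow from (I1)--(I3). It remains to prove (R3) and (R2) with $W'$ in place of $W$.

\emph{Proof of (R3).} Put $R=W^{20d\beta}$ and $s=R^{C_1}$. Then $R\ge\ell^2\rho_n$ and $W'=s^3$. The exponents $C$ below do not depend on $C_1$, and we take $C_1$ large compared with them. We call the $R$-cubes \emph{cells}.

For $x\in A$, let $\Gamma_x$ be the set of sites joined to $x$ inside $B(x,W'/2)$ by edges with $P_{yy'}\ge1/W'$. Call $x$ \emph{free} if $\Gamma_x$ does not meet $F$. Fix a free $x$, and call a cell \emph{occupied} if it is within distance $2R$ of $\Gamma_x$. Let $v(r)$ and $v^c(r)$ be the numbers of occupied and unoccupied cells meeting $B(x,r)$.

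Let $s\le r\le4^{2d}s$. Take a $1/r$-Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $B(x,2r)$ and to $0$ outside $B(x,3r)$. Put $f=\chi1_{\Gamma_x}$ and $g=Ef$. For $y\in\Gamma_x\cap B(x,3r)$ we have
\[\sum_{y'}P_{yy'}|y-y'|^2\le R^2,\qquad P_y(V\setminus\Gamma_x)\le(3R)^d/W'+e^{1-\ell^2}.\]
Hence (I4) gives
\begin{equation}\label{energy}
L^\circ(g)\le R^Cs^{-2}\,v(4r).
\end{equation}
The function $g$ equals $1$ on $\Gamma_x\cap B(x,2r)$. It vanishes on $A\setminus\Gamma_x$ and on $F^\circ$. By (I1), it is at most $1/2$ at distance more than $R$ from $\Gamma_x$.

Suppose that an occupied and an unoccupied cell are adjacent and meet $B(x,r)$. Choose $w$ in the unoccupied cell, and $y\in\Gamma_x$ with $|y-w|\le4R$. Condition (R3) for the initial state gives a path near $w$ along which $g$ drops by at least $1/2$. This path contributes at least $R^{-C}$ to $L^\circ(g)$, and each edge is used by boundedly many pairs of cells. By the isoperimetric inequality in a box, there are at least $\min(v(r),v^c(r))/(Cs)$ such pairs. So (\ref{energy}) gives
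\[\min(v(r),v^c(r))\le R^Cs^{-1}v(4r)\le s^{-3/4}v(4r).\]
If the minimum were $v(r)$ for each $r=4^js$ with $0\le j<2d$, then $v(4^{2d}s)\ge s^{3d/2}$, which is impossible. Therefore
\begin{equation}\label{dense}
v^c(s)\le Cs^{d-3/4}=o\big((s/R)^d\big).
\end{equation}
In particular, every point of $B(x,s/2)$ is within $s/10$ of $\Gamma_x$.

Next let $x,x'$ be free, with $|x-x'|\le s/2$. We claim that $\Gamma_x$ and $\Gamma_{x'}$ intersect. Suppose not, and form $g,g'$ as above with $r=s$. By (\ref{dense}), at least $c(s/R)^d$ cells in $B(x,s/4)$ are occupied for both points. Near each such cell choose $y\in\Gamma_x$ and $y'\in\Gamma_{x'}$, so that $g(y)=g'(y')=1$ and $g(y')=0$. The second part of (R3) for the initial state gives a nearby path along which $g$ or $g'$ drops by $1$. Thus $L^\circ(g)+L^\circ(g')\ge R^{-C}s^d$. This contradicts (\ref{energy}), which gives the upper bound $R^Cs^{d-2}$.

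Now let $x\in A$ and $w\in\Z^d$. Choose lattice points $w_0=x,w_1,\dots,w_h=w$ within distance $1$ of the segment, with gaps at most $s/4$. Start from $x_0=x$. While $x_j$ is free, choose $x_{j+1}\in\Gamma_{x_j}$ within $s/10$ of $w_{j+1}$. Either some $x_j$ is not free, and then $x$ is joined to $F$, or we reach a free site $x_h\in B(w,s/10)$. In the second case, if $w\in A$, then either $w$ is not free or it is joined to $x_h$ by the claim. All these paths stay within $W'$ of the segment. This is (R3).

\emph{Proof of (R2).} Let $p$ be a row $P_{x\cdot}$, $x\in A$, restricted to $A$. By (\ref{lev}),
\[\langle p,f\rangle^2\le\sum_yp_yf_y^2\le C\eta_n\big(L(f)+b^{-1/2}\|f\|^2\big).\]
Equivalently, $\langle p,(L_A+b^{-1/2})^{-1}p\rangle\le C\eta_n$. Proposition \ref{heat} now applies to the new state. Splitting the integral defining $G$ at $u=\sqrt b$, we get
\[\langle p,Gp\rangle\le C\eta_n+2(W')^{C_0}b^{-1/4}\le CW^{-\beta/40}.\]
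On $A$ we have the identity $G=m^{-1}+m^{-1}Pm^{-1}+m^{-1}PGPm^{-1}$. By (I2) and the Cauchy--Schwarz inequality, the entries of the last two terms sum to at most $CW^{-\beta/40}\le W^{-\beta/50}\le(W')^{-\kappa}$. This is (R2).
\end{proof}

\section{The fermionic perturbed lattice}

\begin{proof}[Proof of Theorem \ref{main}]
The reflection $U_0=2K_0-1$ anticommutes with $\mathsf H$. So $U=2K_t-1=e^{-2it\mathsf H}U_0$. In terms of Bessel functions,
\[|U_{xy}|=\prod_{j=1}^d|J_{x_j-y_j}(4t)|,\qquad\varphi(k):=\sum_y|U_{0y}|^2e^{ik\cdot y}=\prod_{j=1}^dJ_0\big(8t\sin(k_j/2)\big).\]
The exponential series gives
\begin{equation}\label{series}
\sum_{y\ne x}|U_{xy}|\le e^{4dt}-1,\qquad\sum_y|U_{xy}|e^{|x-y|}\le e^{4edt}.
\end{equation}

(a) The conductances are symmetric and translation-invariant, with a finite second moment. For $d\le2$ the walk is recurrent. So for each finite $B$ there are finitely supported $f$, equal to $1$ on $B$, with $L(f)$ arbitrarily small. By (\ref{var}), $\sum_B\sigma_x$ is then an $L^2$ limit of functions of the exterior. This is the argument of \cite{Gh,GP}.

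(b) By (\ref{series}), Theorem \ref{rigid} applies. Completeness is the theorem of Lyons \cite{Ly}.

(c) We check the hypotheses of Theorem \ref{tolerant} with $W=t^d$ and $\kappa=1/(3d)$. Condition (i) follows from $|U_{xx}|\le Ct^{-d/2}$, from $|K_t(x,y)|\le1/2$ for $x\ne y$, and from (\ref{series}).

We have $\sum_jJ_j(4t)^2=1$, and the terms with $j=0$ or $|j|>Ct$ contribute $o(1)$. So $|J_j(4t)|\ge ct^{-1/2}$ for some $1\le j\le Ct$. The recurrence $J_{j-1}(4t)+J_{j+1}(4t)=(j/2t)J_j(4t)$ gives $j'=j\pm1$ with $|J_{j'}(4t)|\ge ct^{-3/2}$. Both steps of the path
\[0\to(j,\dots,j)\to(j-j',0,\dots,0)\]
have $|K_t|\ge ct^{-d/2-1}\ge1/W$. The symmetries of $|U_{xy}|$ now give (ii).

For $k\in[-\pi,\pi]^d$, standard bounds on $J_0$ give $|\varphi(k)|\le1-c\min(1,t^2|k|^2)$ and $|\varphi(k)|\le C(t|k|)^{-1/2}$. The Green function on $\Z^d$ has Fourier transform $1/(1-\varphi)$, and $m_y\le1$. Since $d\ge3$,
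\[\sum_{n\ge1}p^n(x,y)\le\int\frac{|\varphi(k)|}{1-\varphi(k)}\,\frac{dk}{(2\pi)^d}\le Ct^{-1/2}\le W^{-\kappa}.\]
This is (iii).

Theorem \ref{tolerant} gives $\E|\P(x\in\Pi_t\mid\Pi_t\setminus\{x\})-\frac12|\le t^{-c}$ for large $t$. So $\Pi_t$ is not rigid. By Jensen's inequality the bound persists when we condition on fewer sites. Coupling the sites of $B$ to fair coins one at a time gives the total variation estimate.

Finally, $\cE_{\Pi_t}$ is a.s.\ complete \cite{Ly}. Since the kernel decays, $\Pi_t$ is mixing under even translations \cite{So}, so the excess is a.s.\ constant. With positive probability the exterior configuration $\zeta=\Pi_t\setminus\{0\}$ leaves both values at the origin with positive conditional probability. For almost every such $\zeta$, the systems $\cE_\zeta$ and $\cE_{\zeta\cup\{0\}}$ are both complete and both have this constant excess. But adding a vector to a complete system raises its excess by at least one. So the constant is infinite.
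\end{proof}

\end{document}
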